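\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbh}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Large solutions of the relativistic Boltzmann equation]
{\rm Large solutions of the relativistic Boltzmann equation with soft potentials
in the Robertson-Walker spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the spatially homogeneous Boltzmann equation for massive
particles in a flat Robertson-Walker spacetime. For a class of scattering kernels
containing $g^{-b}\beta(\theta)$, with $0\leq b<3$ and $\beta$ bounded, we prove
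global existence of classical solutions for data of arbitrary size and for every
nondecreasing scale factor $R$. The main tool is an estimate for the Fisher
information associated with the hyperbolic metric of the mass shell. When $R^{-3}$
is integrable we also obtain the asymptotic behaviour. The distribution freezes out
if $R^{b-4}$ is integrable. Otherwise, for kernels comparable to $g^{-b}$ near
$g=0$, it converges to a Newtonian Maxwellian.
\end{abstract}

\maketitle

\section{Introduction}
A gas in an expanding universe is subject to two competing effects. Collisions drive
it towards equilibrium, while the expansion dilutes it and makes collisions rare. A
natural setting for this competition is the spatially flat Robertson-Walker (RW) spacetime
\[
ds^2=-dt^2+R^2(t)(dx^2+dy^2+dz^2),
\]
filled with a homogeneous gas of massive particles which obeys the Boltzmann equation.
The scale factor $R$ is prescribed, except in Corollary \ref{Cor}. We are concerned
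with soft potentials, for which the scattering kernel $\sigma$ may grow like $g^{-b}$
at small relative momentum $g$.

Local existence in general relativity goes back to Bancel and Choquet-Bruhat
\cite{BCB}. Our starting point is the theorem of Lee \cite{L13}. For kernels bounded
by $A(1+g^{-b})$ with $0\leq b<3$, and with a corresponding bound on
$\partial_g\sigma$, he obtained global classical solutions with a Gaussian bound under
three hypotheses. The data are small, the kernel vanishes outside a set of directions
which depends on time and on the momenta, and
\begin{equation}\label{integrability}
\int_0^\infty R^{-3}(t)+R^{b-4}(t)\,dt<\infty.
\end{equation}
Lee and Nungesser later avoided the angular restriction, for Israel particles
\cite{LN17} and for soft potentials \cite{LN24}. They treated the Einstein-Boltzmann
system with Bianchi I symmetry, a positive cosmological constant, and small data.
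In the Minkowski spacetime, soft potentials were studied near equilibrium by Strain
\cite{S10}. Large solutions are known for bounded kernels \cite{NDT} and for hard
potentials \cite{JSY,LR,SY}; see also the recent work \cite{LLN} on the coupled system
with $\sigma=g^\gamma$, $0\leq\gamma<1$. For massless particles we refer to
\cite{L21,LNST,STV}. When $b\leq1$ the collision frequency is bounded by the particle
number, and large data cause no serious difficulty. When $b>1$ the conservation laws
do not control it, and we know of no global result for large classical solutions in
this range, even for $R\equiv1$.

In this paper we remove all three hypotheses from the existence theorem of \cite{L13},
in the whole range $0\leq b<3$. The kernel has to satisfy one structural condition
near $g=0$, which holds for every finite sum of kernels $g^{-b_j}\beta_j(\theta)$
with $0\leq b_j<3$ and bounded $\beta_j\geq0$. Under \eqref{integrability} the solution
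is uniformly bounded and converges to a limit which retains the tail of the data.
For small data the same conclusions hold for $0\leq b<4$ and merely measurable kernels.
These statements form Theorem \ref{Thm1}. Theorem \ref{Thm2} shows that the condition
on $R^{b-4}$ in \eqref{integrability} is the exact threshold for this behaviour: if
$R^{-3}$ is integrable, $R^{b-4}$ is not, and $\sigma\geq cg^{-b}$ for small $g$, then
the solution tends to a Maxwellian. An alternative of this kind was found in Newtonian
cosmology in \cite{L13N}. Our pointwise bounds are exponential instead of Gaussian,
and Proposition \ref{Prop Gauss} shows that the Gaussian bound is false without the
angular restriction.

The method comes from the work of Guillen and Silvestre \cite{GS} and of Imbert,
Silvestre and Villani \cite{ISV}, who proved that the Fisher information decreases
for the Newtonian Landau and Boltzmann equations. From them we take the doubling of
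variables, the separation of radial and angular derivatives, and the curvature
inequality of Lemma \ref{Lem curvature}. In the relativistic case we use the
Fisher information of the hyperbolic metric on the mass shell, for which the
expansion has a favourable sign. We do not show that it decreases, only that it
satisfies a linear differential inequality. Two points are new. At small $g$, the
relativistic corrections gain a factor $g^2$, which cancels the singularity of the
kernel. At large $g$, the collision map has a large derivative, and we choose Killing
fields adapted to each collision so that this loss is paid for by a moment.

The next two subsections describe the equation and the collisions.
Section \ref{Sec prelim} contains the assumptions and some basic lemmas, and the
theorems are stated and proved in Section \ref{Sec global}.

\subsection{The Boltzmann equation}
We take particles of unit mass and write momenta in an orthonormal frame. They lie
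on the mass shell $\bbh=\{(p^0,p):p^0=\sqrt{1+|p|^2}\}$, which we identify with
$\bbr^3$. The Minkowski product $\langle\cdot,\cdot\rangle$, of signature $(-+++)$, makes
$\bbh$ a hyperbolic space with inverse metric $\delta^{ij}+p^ip^j$ and volume element
$dp/p^0$. Its gradient and Laplacian are denoted by $\nabla$ and $\Delta$, while
$\partial$ denotes coordinate derivatives. Note that $|\nabla\log p^0|\leq1$.
The equation for the distribution function $\tilde f(t,p)$ is
\[
\partial_t\tilde f-\frac{\dot R}{R}\,p\cdot\partial_p\tilde f=Q(\tilde f,\tilde f),
\]
where $Q=Q^+-Q^-$ is given by
\[
Q(\phi_1,\phi_2)(p)=\frac1{p^0}\int_{\bbr^3}\int_{\bbs^2}k(g,\theta)
\Big(\phi_1(p')\phi_2(q')-\phi_1(p)\phi_2(q)\Big)\,d\omega\,\frac{dq}{q^0}.
\]
Here $k=g\sqrt s\,\sigma(g,\theta)$, $g^2=\langle p-q,p-q\rangle$, $s=4+g^2$, and
$\theta$ is the scattering angle.

\subsection{Post-collisional momenta}
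With $n^\alpha=p^\alpha+q^\alpha$, the centre of momentum representation \cite{S11} reads
\begin{equation}\label{post}
p'^0=\frac{n^0}2+\frac{g\,n\cdot\omega}{2\sqrt s},\quad
p'=\frac n2+\frac g2\left(\omega+\frac{(n\cdot\omega)n}{\sqrt s(n^0+\sqrt s)}\right),\quad
q'^\alpha=n^\alpha-p'^\alpha.
\end{equation}
In the rest frame of $n^\alpha$, the vector $\omega$ is the direction of $p'$ and
$\theta$ is the angle between $p$ and $p'$.

We will mostly use a second parametrization. Let $G$ be the proper orthochronous Lorentz
group and $e_0,\dots,e_3$ the standard basis. The Lie algebra $\mathfrak g$ is spanned
by the boosts $K_i$ and the rotations $J_i$, where $K_ie_0=e_i$, $K_ie_j=\delta_{ij}e_0$,
$J_ie_0=0$, and $J_ie_j=e_i\times e_j$. We write $K_\xi=\sum\xi_iK_i$ and
$J_\xi=\sum\xi_iJ_i$. Put
\[
g=2\sinh r,\quad \sqrt s=2\cosh r,\quad \xi_\theta=\cos\theta\,e_1+\sin\theta\,e_2,\quad
y_\theta^\pm=\cosh r\,e_0\pm\sinh r\,\xi_\theta.
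\]
Every collision has the form
\[
(p,q,p',q')=(\Gamma y_0^+,\Gamma y_0^-,\Gamma y_\theta^+,\Gamma y_\theta^-),\qquad\Gamma\in G.
\]
For fixed $p$ we have $\Gamma=B_pOe^{-rK_1}$, where $B_p$ is the pure boost taking
$e_0$ to $p$ and $O\in SO(3)$. Then $2r$ and $-Oe_1$ are geodesic polar coordinates
of $q$ about $p$, and the remaining Euler angle of $O$ is the azimuth of $\omega$.
With $dO$ the Haar probability measure and $\rho=\sinh^22r$, this gives
\begin{equation}\label{measure p}
d\omega\,\frac{dq}{q^0}=16\pi^2\rho\sin\theta\,dr\,d\theta\,dO,\qquad
16\pi^2\rho\,dr=4\pi^2g^2\sqrt s\,dg.
\end{equation}
The measure $dO\,dp/p^0$ at $B_pO$ is a Haar measure $d\Gamma$ on $G$. Since $G$ is
unimodular, it is invariant on both sides, and
\begin{equation}\label{measure}
d\mu:=d\omega\,\frac{dq}{q^0}\frac{dp}{p^0}=16\pi^2\rho\sin\theta\,dr\,d\theta\,d\Gamma.
\end{equation}
Each $X\in\mathfrak g$ acts on functions on $G$ by
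$X\Xi(\Gamma)=\frac d{d\tau}\Xi(\Gamma e^{\tau X})|_{\tau=0}$, and this operator is
skew-symmetric for $d\Gamma$. Right multiplication by $e^{\pi J_3}$ exchanges $(p,p')$
with $(q,q')$. Right multiplication by the rotation through $\pi$ about $\xi_{\theta/2}$
exchanges $(p,q)$ with $(p',q')$; we call this the \emph{reversal}. Both maps preserve
$d\mu$, so that
\begin{equation}\label{weak}
\int\psi\,Q(\phi,\phi)\,dp=\frac12\int k\,\phi(p)\phi(q)
\Big(\psi(p')+\psi(q')-\psi(p)-\psi(q)\Big)\,d\mu.
\end{equation}

\section{Preliminaries}\label{Sec prelim}
We now pass to comoving momenta, list the assumptions, and prove the lemmas which
do not involve the time evolution.

\subsection{Change of variables}
As in \cite{L13,LR}, we use $v=Rp$ and $u=Rq$, together with $v'=Rp'$, $u'=Rq'$, and
$v^0=\sqrt{1+R^{-2}|v|^2}$. The function $f(t,v)=\tilde f(t,v/R)$ satisfies
\begin{equation}\label{boltzmann}
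\partial_tf=Q_{R(t)}(f,f),\qquad f(0)=f_0,
\end{equation}
where $Q_R(\phi_1,\phi_2)(v)=Q(\phi_1(R\,\cdot),\phi_2(R\,\cdot))(v/R)$, that is,
\[
Q_R(\phi_1,\phi_2)=R^{-3}\iint\frac{k(g,\theta)}{v^0u^0}
\Big(\phi_1(v')\phi_2(u')-\phi_1(v)\phi_2(u)\Big)\,d\omega\,du.
\]

\subsection{Main assumptions}
The following hypotheses and notation are used from now on.
\medskip

\noindent{\bf Scale factor.} We require only
\begin{equation}\label{scale}
R\in C^1([0,\infty)),\qquad R(0)=1,\qquad\dot R\geq0.
\end{equation}

\noindent{\bf Scattering kernel.} The kernel is measurable, and for some $A>0$,
\begin{equation}\label{K1}
0\leq\sigma(g,\theta)\leq A(1+g^{-b}),\qquad0\leq b<4.
\end{equation}
We abbreviate $a=R^{-3}+R^{b-4}$. For large data we assume in addition that $b<3$,
and that there are $g_0>0$ and $0\leq\kappa<2$ such that for $0<g\leq g_0$,
\begin{equation}\label{K2}
\sigma=\sigma_1+\sigma_2,\qquad
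|\partial_g(g\sigma_1)|\leq\kappa\sigma_1,\qquad\sigma_2\leq Ag^{-1},
\end{equation}
where $\sigma_1,\sigma_2\geq0$ are measurable and $\sigma_1$ is $C^1$ in $g$.
If $b\leq1$ one can take $\sigma_1=0$. For a finite sum of kernels
$g^{-b_j}\beta_j(\theta)$ with $0\leq b_j<3$ one can take $\sigma_2=0$ and
$\kappa=\max|1-b_j|$.
\medskip

\noindent{\bf Weight functions.} Let $Y$ be the space of integrable continuous functions
vanishing at infinity, with $\|\phi\|=\|\phi\|_{L^1}+\|\phi\|_{L^\infty}$. A weight is
one of the functions $w=(1+|v|)^\ell$ or $w=e^{\lambda|v|}$, with $\ell,\lambda\geq0$.
Let $Y^m_w$ consist of those $\phi\in C^m$ for which
$w(1+|v|)^{|\alpha|}\partial^\alpha\phi\in Y$ for $|\alpha|\leq m$, and set
\[
\|\phi\|_{w,m,R}=\sum_{|\alpha|\leq m}\big\|w\,(v^0)^{|\alpha|}\partial^\alpha\phi\big\|.
\]
These norms are nonincreasing in $R$. For finite $R$ they are equivalent, and they make
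$Y_w^m$ a Banach space in which $C_c^\infty$ is dense. For $R=\infty$ we put $v^0=1$.
\medskip

\noindent{\bf Fisher information.} For $\phi\geq0$ we define
\[
I_R(\phi)=4\int|\partial\sqrt\phi|^2+R^{-2}(v\cdot\partial\sqrt\phi)^2\,dv.
\]
This is nonincreasing in $R$, subadditive, and lower semicontinuous on $L^1$. For
$\phi>0$ we have $I_1(\phi)=\int\phi|\nabla\log\phi|^2dp$. It is finite whenever
$0\leq\phi\in Y^2_w$ with $w=(1+|v|)^4$. Indeed, Taylor's formula and nonnegativity give
$|\partial\phi(v)|^2\leq C\phi(v)(\phi(v)+\sup_{|u-v|\leq1}|\partial^2\phi(u)|)$,
and the supremum is $O((1+|v|)^{-6})$.

\subsection{Basic lemmas}
\begin{lemma}\label{Lem elementary}
In every collision we have
\begin{gather}
s\leq4v^0u^0,\qquad\frac{|v-u|}{\sqrt{v^0u^0}}\leq Rg\leq|v-u|,\label{el1}\\
|v|\leq|v'|+|u'|,\qquad|v'|\leq|v|+|u|,\label{el2}\\
|v'|^2+|u'|^2-|v|^2-|u|^2\leq\tfrac12|v+u|^2\tanh^2r,\label{el3}\\
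(v'^0)^4+(u'^0)^4-(v^0)^4-(u^0)^4\leq(v^0+u^0)^4\tanh^2r.\label{el4}
\end{gather}
If $b\leq3$, then also $k\tanh^2r\leq8Av^0u^0$.
\end{lemma}
\begin{proof}
The inequalities \eqref{el1} are contained in Lemma 2.1 of \cite{L13}. The function
$E(x)=\sqrt{1+R^{-2}x^2}-1$ is increasing and convex with $E(0)=0$, hence superadditive.
By conservation of energy, $E(|v|)\leq E(|v'|)+E(|u'|)\leq E(|v'|+|u'|)$. This and the
reversal give \eqref{el2}. Next, with $d=v^0-u^0$ we have
\[
|v|^2+|u|^2=\tfrac12R^2\big((n^0)^2+d^2-4\big),\qquad
(v^0)^4+(u^0)^4=\tfrac18\big((n^0)^4+6(n^0)^2d^2+d^4\big),
\]
and likewise with primes. By \eqref{post}, $|d'|\leq R^{-1}|v+u|\tanh r\leq n^0\tanh r$,
which gives \eqref{el3} and \eqref{el4}. Finally,
$k\tanh^2r\leq A(g^3+g^{3-b})/\sqrt s\leq2As$.
\end{proof}

Let $h\in C^2(\bbh)$ and $\Phi(p,q)=h(p)+h(q)$. For a function of two momenta, a prime
means evaluation at $(p',q')$. Thus $\Phi$ and $\Phi'$ are functions of
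$(\Gamma,r,\theta)$. On $\bbh\times\bbh$ we use the product metric. With
$K=(K_1,K_2,K_3)$ and $J=(J_1,J_2,J_3)$, define
\begin{gather*}
D=\Big(\partial_r,\frac K{\cosh r},\frac J{\sinh r}\Big),\qquad T_\theta=\tanh r\,K_{\xi_\theta},\\
\mathcal L=\frac1\rho\partial_r\rho\,\partial_r+\frac1{\cosh^2r}\sum_iK_i^2+\frac1{\sinh^2r}\sum_iJ_i^2.
\end{gather*}
The point of the next lemma is that $D$ and $\mathcal L$ do not depend on $\theta$.

\begin{lemma}\label{Lem Laplace}
We have
\[
2(|\nabla\Phi|^2)'=|D\Phi'|^2+(T_\theta\Phi')^2,\qquad
2(\Delta\Phi)'=\mathcal L\Phi'+T_\theta^2\Phi'.
\]
The same formulas hold without primes, with $T_0$ in place of $T_\theta$.
\end{lemma}
\begin{proof}
The sums of squares do not depend on the orthonormal basis of $\bbr^3$. So we may take
$\theta=0$ and, by Lorentz invariance, $\Gamma=1$. For $X\in\mathfrak g$ and $y\in\bbh$,
the function $h(\Gamma y)$ satisfies
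\begin{equation}\label{XX}
Xh=dh(Xy),\qquad X^2h=\nabla^2h(Xy,Xy)+dh\big((X^2y)^{\rm tan}\big),
\end{equation}
where the last vector is the part of $X^2y$ tangent to $\bbh$. Let
$\tau^\pm=\sinh r\,e_0\pm\cosh r\,e_1$. Then $\tau^\pm,e_2,e_3$ is an orthonormal basis
at $y^\pm=y_0^\pm$, and for $j=2,3$,
\begin{gather*}
\partial_ry^\pm=\tau^\pm,\quad K_1y^\pm=\pm\tau^\pm,\quad K_jy^\pm=\cosh r\,e_j,\\
J_1y^\pm=0,\quad J_2y^\pm=\mp\sinh r\,e_3,\quad J_3y^\pm=\pm\sinh r\,e_2.
\end{gather*}
Hence $\partial_r$, $K_1$, $K_j/\cosh r$, $J_j/\sinh r$ give six orthogonal vectors
of squared length $2$ on $\bbh\times\bbh$. Since $1=\cosh^{-2}r+\tanh^2r$, this proves
the first formula and accounts for the Hessian terms in the second. The curves generated by
$\partial_r$ and $K_1$ are geodesics, while
$(K_j^2y^\pm)^{\rm tan}=(J_j^2y^\pm)^{\rm tan}=-\sinh r\cosh r\,\tau^\pm$.
The resulting term $-2(\tanh r+\coth r)\partial_r\Phi$ cancels
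$\rho^{-1}(\partial_r\rho)\partial_r\Phi$.
\end{proof}

The following is the inequality $\Lambda_b\geq d-2$ of \cite{ISV} for $d=3$, written on
the group for a single scattering angle.

\begin{lemma}\label{Lem curvature}
Let $F=e^\Phi$, and fix $r$ and $\theta$. Then
\[
\int_G\frac{(F-F')^2}{F+F'}\,d\Gamma\leq\frac12\int_GF\,|J(\Phi'-\Phi)|^2\,d\Gamma.
\]
\end{lemma}
\begin{proof}
We have $F'(\Gamma)=F(\Gamma e^{\theta J_3})$, and $\tau\mapsto F(\Gamma e^{\tau J_3})$
has period $\pi$ because $F$ is symmetric in $p$ and $q$. Expand its square root in a
Fourier series, use $|e^{2ij\theta}-1|\leq2|j|\sin\theta$, and integrate over $\Gamma$.
This gives
\[
\int_G\frac{(F-F')^2}{F+F'}\leq2\int_G(\sqrt{F'}-\sqrt F)^2
\leq2\sin^2\theta\int_G(J_3\sqrt F)^2=\frac{\sin^2\theta}2\int_GF(J_3\Phi)^2.
\]
Right multiplication by $e^{\pi J_1/2}$ leaves $\Phi$ unchanged, so $J_3$ may be replaced
by $J_2$ in the last integral. Since $J_1\Phi=0$ and $J_{\xi_\theta}\Phi'=0$, we have
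$\sin\theta\,J_2\Phi=-J_{\xi_\theta}(\Phi'-\Phi)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem frame}
For $x,y\in\bbh$ there are $X_1,X_2,X_3\in\mathfrak g$ such that the vectors $X_ix$
form an orthonormal basis at $x$,
\[
|X_iy|\leq1,\qquad|X_iz|\leq2|\langle x,z\rangle|\quad\text{for all }z\in\bbh,
\]
and $(\Delta h)(\Gamma x)=(\sum_iX_i^2-2X_1)[h(\Gamma x)]$ for all $h\in C^2(\bbh)$.
Lengths are taken in the hyperbolic metric.
\end{lemma}
\begin{proof}
After a conjugation we may assume $x=e_0$ and $y=\cosh d\,e_0+\sinh d\,e_1$ with $d\geq0$.
Take $X_1=K_1$, $X_2=K_2-J_3$, and $X_3=K_3+J_2$. Then $X_ix=e_i$, $|X_1y|=1$, and
$X_jy=e^{-d}e_j$ for $j=2,3$. The second bound follows from $|K_iz|,|J_iz|\leq z^0$.
Finally $X_1^2x=e_0$ and $X_2^2x=X_3^2x=e_0+e_1$, so \eqref{XX} gives the formula for $\Delta$.
\end{proof}

\begin{lemma}\label{Lem compact}
For each $L>0$, the set of $\phi\geq0$ with $\int(1+|v|^2)\phi\,dv+I_\infty(\phi)\leq L$
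is compact in $L^1$. On this set the momentum $\int v\phi\,dv$ and the entropy
$\mathcal E(\phi)=\int\phi\log\phi\,dv$ are continuous.
\end{lemma}
\begin{proof}
Compactness follows from Rellich's theorem applied to $\sqrt\phi$ and the moment bound.
The latter also gives continuity of the momentum. Let $\phi_j\to\phi$ in $L^1$ within the
set. Then $\phi_j\to\phi$ in $L^2$, since the set is bounded in $L^3$ by Sobolev's
inequality. H\"older's inequality and the moment bound give $\int|\phi_j-\phi|^{4/5}\to0$.
As $|x\log x|\leq C(x^{4/5}+x^2)$, Vitali's theorem applies to the entropy.
\end{proof}

\section{Global existence}\label{Sec global}
We first show that a solution persists as long as its collision frequency is bounded.
Then we bound the collision frequency by the Fisher information and estimate the latter.
Assumptions \eqref{scale} and \eqref{K1} hold throughout, and constants in the estimates
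of the collision operator are independent of $R\geq1$.

\subsection{Pointwise estimates}
The collision frequency is bounded by a multiple of
\[
\nu_R[\phi](v)=R^{-3}\int\frac{g\sqrt s\,(1+g^{-b})}{v^0u^0}|\phi(u)|\,du.
\]

\begin{lemma}\label{Lem nu}
We have $\nu_R[\phi]\leq Ca\|\phi\|$. If $b\leq3$ and $\phi\geq0$, then also
\begin{equation}\label{nu Fisher}
\nu_R[\phi]\leq Ca\big(\|\phi\|_{L^1}+I_R(\phi)\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{el1} the kernel in the integral is bounded if $b\leq1$ or $g\geq1$. So let
$b>1$ and $g\leq1$, where it is at most $Cg^{1-b}/(v^0u^0)$. The region $g\geq1/R$
contributes at most $CR^{b-4}\|\phi\|_{L^1}$. Since $R^{-3}du/u^0=dq/q^0$, the region
$g\leq1/R$ contributes at most
$C\|\phi\|_{L^\infty}\int_0^{1/R}g^{3-b}dg\leq CR^{b-4}\|\phi\|_{L^\infty}$.
For $b\leq3$, \eqref{el1} gives
\[
\frac{g^{1-b}}{v^0u^0}\leq R^{b-1}|v-u|^{1-b}\leq R^{b-1}(1+|v-u|^{-2}).
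\]
Now \eqref{nu Fisher} follows from Hardy's inequality
$\int\phi(u)|v-u|^{-2}du\leq4\int|\partial\sqrt\phi|^2du$.
\end{proof}

\begin{lemma}\label{Lem gain}
For $j=1$ and $j=\infty$ we have
\[
\|Q_R^\pm(\phi_1,\phi_2)\|_{L^j}\leq C\Big(\|\phi_1\|_{L^j}\|\nu_R[\phi_2]\|_{L^\infty}
+\|\phi_2\|_{L^j}\|\nu_R[\phi_1]\|_{L^\infty}\Big).
\]
In particular, $\|Q^\pm_R(\phi_1,\phi_2)\|\leq Ca\|\phi_1\|\|\phi_2\|$.
\end{lemma}
\begin{proof}
By scaling we may take $R=1$. The estimate of $Q^-$ is immediate, and the $L^1$ estimate
of $Q^+$ follows from it by the reversal. For the $L^\infty$ estimate we use a change of
variables as in the cancellation lemma of \cite{ADVW}. Fix $p$, and let $\bar\phi_i(g)$
be the mean of $|\phi_i|$ over the sphere of points having relative momentum $g$ to $p$.
With $N(g)=g^3s(1+g^{-b})$, \eqref{measure p} gives
$p^0\nu_1[\phi_i](p)=2\pi\int N\bar\phi_i\,dg$.

The relative momenta of $q'$ and $p'$ to $p$ are $g\cos(\theta/2)$ and $g\sin(\theta/2)$.
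As $O$ ranges over $SO(3)$, each of these points is uniformly distributed on its sphere.
Hence the angles $\theta\leq\pi/2$ contribute to $p^0|Q^+|$ at most
\[
C\|\phi_1\|_{L^\infty}\int_0^{\pi/2}\int_0^\infty N(g)\,\bar\phi_2\big(g\cos\tfrac\theta2\big)\,dg\,d\theta.
\]
Since $N(cg)\leq CN(g)$ for $1\leq c\leq\sqrt2$, this is at most
$C\|\phi_1\|_{L^\infty}p^0\nu_1[\phi_2](p)$. For $\theta\geq\pi/2$ we exchange the roles
of $p'$ and $q'$.
\end{proof}

Derivatives are handled by the chain rule \eqref{chain} below. A chain rule of this
kind was derived by Cao and Li \cite{CL}; see also \cite{LLN}. It replaces the splitting
technique of \cite{GuS} used in \cite{L13}, and needs no regularity of $\sigma$.

\begin{lemma}\label{Lem bilinear}
For every weight $w$ and $m\geq0$, the maps $(R,\phi_1,\phi_2)\mapsto Q^\pm_R(\phi_1,\phi_2)$
are continuous from $[1,\infty)\times Y_w^m\times Y_w^m$ to $Y_w^m$, and
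\begin{equation}\label{bilinear}
\|Q_R^\pm(\phi_1,\phi_2)\|_{w,m,R}\leq Ca\sum_{i+j\leq m}\|\phi_1\|_{w,i,R}\|\phi_2\|_{w,j,R}.
\end{equation}
\end{lemma}
\begin{proof}
First let $\phi_1,\phi_2\in C_c^\infty$. By \eqref{el2}, $Q_R^\pm$ is supported in a fixed
ball. In the representation \eqref{measure p}, $r$ stays bounded on the support of the
integrand, and $k\rho$ is integrable there because $b<4$. The dependence on $(R,v)$ enters
only through smooth functions, so $Q_R^\pm$ is smooth in $(R,v)$.

By \eqref{el2} we have $w(v)\leq w(v')w(u')$, so the case $m=0$ follows from Lemma
\ref{Lem gain}. The operators $p^0Q^\pm$ commute with Lorentz transformations.
Differentiating along a boost, and putting $Z_i=v^0\partial_{v^i}$ and
$\hat v=v/(Rv^0)$, we get
\begin{equation}\label{chain}
Z_iQ^\pm_R(\phi_1,\phi_2)=Q^\pm_R(Z_i\phi_1,\phi_2)+Q^\pm_R(\phi_1,Z_i\phi_2)
-R^{-1}\hat v^iQ^\pm_R(\phi_1,\phi_2).
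\end{equation}
Polynomials in $R^{-1}$ and $\hat v$ are bounded uniformly in $R$. They are preserved
by $Z_i$, since $Z_i\hat v^j=R^{-1}(\delta^{ij}-\hat v^i\hat v^j)$. Moreover
$Z_iv^0=R^{-1}\hat v^iv^0$, so the products of the $Z_i$ and the operators
$(v^0)^{|\alpha|}\partial^\alpha$ are related by a triangular system with such
polynomials as coefficients. Hence $\|\phi\|_{w,m,R}$ is equivalent, uniformly in $R$,
to $\sum_{j\leq m}\sum_{i_1,\dots,i_j}\|wZ_{i_1}\cdots Z_{i_j}\phi\|$. Iterating \eqref{chain} gives
\eqref{bilinear}. The estimate and the continuity extend to $Y_w^m$ by density.
\end{proof}

\begin{lemma}\label{Lem local}
For $0\leq f_0\in Y$, equation \eqref{boltzmann} has a unique maximal solution
$f\in C^1([0,T_*);Y)$. It conserves $M_0=\int f\,dv$ and satisfies
\begin{equation}\label{lower}
f(t,v)\geq f_0(v)\exp\Big(-C\int_0^t\|\nu_R[f]\|_{L^\infty}\,d\tau\Big)\geq0.
\end{equation}
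If $T_*<\infty$, then $\|f(t)\|$ is unbounded. Now let $T\leq T_*$, possibly infinite,
be such that $\|f(t)\|$ is bounded and $a$ is integrable on $[0,T)$.
\begin{itemize}
\item[(i)] If $f_0\in Y_w^m$ with $w=(1+|v|)^\ell$, then $f\in C^1([0,T);Y_w^m)$ and
$\|f(t)\|_{w,m,R(t)}$ is bounded on $[0,T)$.
\item[(ii)] If $f_0\in C^m$ and $|\partial^\alpha f_0|\leq Ce^{-\lambda_0|v|}$ for
$|\alpha|\leq m$ and some $\lambda_0>0$, then the same holds with $w=e^{\lambda|v|}$
for some $\lambda>0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{Lem bilinear}, \eqref{boltzmann} is an ordinary differential equation in
each $Y_w^m$, with a right hand side which is Lipschitz on bounded sets. This gives local
existence, uniqueness, and the continuation criterion in each of these spaces.
The equation $\partial_tf=Q_R^+(|f|,|f|)-Q_R^-(f,f)$ can be solved in $Y$ in the same way.
Its solution satisfies \eqref{lower} by an integrating factor, so it coincides with $f$.
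Conservation of $M_0$ follows from \eqref{weak}.

For (i) and (ii) it is enough to bound $N_j(t)=\|f(t)\|_{w,j,R(t)}$, $j\leq m$, as long as
the solution in $Y_w^m$ exists. Let $B=\sup_{t<T}\|f(t)\|$. In case (i) we have
$w(v)\leq C(w(v')+w(u'))$, so that
\[
wQ_R^+(f,f)\leq CQ_R^+(wf,f)+CQ_R^+(f,wf).
\]
Dropping the loss term, we get $N_0(t)\leq N_0(0)+CB\int_0^taN_0\,d\tau$, and $N_0$ is bounded.
In case (ii) let $\bar w=w-1$ and $z(t)=\|\bar wf(t)\|$. From
$\bar w(v)\leq\bar w(v')+\bar w(u')+\bar w(v')\bar w(u')$ we get
\[
z(t)\leq z(0)+C\int_0^ta(Bz+z^2)\,d\tau,
\]
with $C$ independent of $\lambda$. Since $z(0)\to0$ as $\lambda\to0$, we can choose
$\lambda<\lambda_0$ with $z(0)\exp(C(B+1)\int_0^Ta)<1$. Then $z<1$ by continuity, and
$N_0\leq B+1$. In both cases, \eqref{bilinear} and the monotonicity of the norms in $R$ give
\[
N_j(t)\leq N_j(0)+C\int_0^ta\,(N_0N_j+N_{j-1}^2)\,d\tau,\qquad j\geq1.
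\]
Gr\"onwall's inequality and induction on $j$ finish the proof.
\end{proof}

\subsection{Fisher information}
In this part we assume $b<3$ and \eqref{K2}, and constants depend only on $A$, $b$,
$\kappa$, and $g_0$ unless they concern qualitative bounds on $\phi$. We call $\phi$
\emph{admissible} if $\phi\in Y_w^2$ with $w=(1+|v|)^{96}$, and
$\phi\geq c(1+|v|)^{-100}$ for some $c>0$. Until Proposition \ref{Prop Fisher} we take
$R=1$, fix an admissible $\phi$, and write
\begin{gather*}
h=\log\phi,\quad\Phi=h(p)+h(q),\quad F=e^\Phi,\\
M_0=\int\phi\,dp,\quad M_4=\int(p^0)^4\phi\,dp,\quad I=I_1(\phi).
\end{gather*}
Since $|\nabla\phi|\leq p^0|\partial\phi|$ and
$|\nabla^2\phi|\leq C((p^0)^2|\partial^2\phi|+p^0|\partial\phi|)$, we have
$|\nabla h|=O((p^0)^4)$ and $|\nabla^2h|=O((p^0)^8)$. Together with
$p'^0,q'^0\leq p^0+q^0$ and the decay of $F$, this makes the integrals below converge
absolutely and justifies integration by parts on $\bbh$ and on $G$.

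The derivative of $I_1$ at $\phi$ in the direction $Q=Q(\phi,\phi)$ is
\begin{equation}\label{variation}
\int2\nabla h\cdot\nabla Q-|\nabla h|^2Q\,dp=\int\psi\,Q\,dp
=\frac12\int kF(\Psi'-\Psi)\,d\mu,
\end{equation}
where we used \eqref{weak} and put
\[
\psi=-2\Delta h-|\nabla h|^2-2\nabla\log p^0\cdot\nabla h,\qquad\Psi=\psi(p)+\psi(q).
\]
To split the kernel, fix $\kappa_1\in(\kappa,2)$ and $\delta=1-\kappa_1/2$. Choose $r_0>0$ with
\[
2\sinh r_0\leq g_0,\qquad12\sinh r_0\leq\delta,\qquad
\kappa\cosh r_0+\sinh r_0\tanh r_0\leq\kappa_1.
\]
Let $0\leq\zeta(r)\leq1$ be smooth, equal to one near $0$, and supported in $[0,r_0)$. Put
$k_1=\zeta^2g\sqrt s\,\sigma_1$ and $k_2=k-k_1$. Condition \eqref{K2} gives
$|\partial_r(g\sigma_1)|\leq\kappa\coth r\,g\sigma_1$, and
$\partial_r\sqrt s=\tanh r\,\sqrt s$. Therefore
\begin{equation}\label{split}
|\partial_rk_1|\leq\frac{\kappa_1k_1}{\sinh r}+C\sqrt{k_1},\qquad
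k_1\sinh^2r\leq C,\qquad0\leq k_2\leq Cs\leq4Cp^0q^0.
\end{equation}

\begin{lemma}\label{Lem singular}
We have $\int k_1F(\Psi'-\Psi)\,d\mu\leq CM_0(M_0+I)$.
\end{lemma}
\begin{proof}
Put $U=\Phi'-\Phi$ and $V=\nabla\log(p^0q^0)\cdot\nabla\Phi$. By Lemma \ref{Lem Laplace},
twice the integral equals $A_1+A_2+A_3$, where
\begin{align*}
A_1&=\int k_1F\Big(-2\mathcal LU-|D\Phi'|^2+|D\Phi|^2\Big)\,d\mu,\\
A_2&=\int k_1F\Big(-2T_\theta^2\Phi'-(T_\theta\Phi')^2+2T_0^2\Phi+(T_0\Phi)^2\Big)\,d\mu,\\
A_3&=-4\int k_1F(V'-V)\,d\mu.
\end{align*}
We introduce the quantities
\[
\cG=\int k_1F|DU|^2\,d\mu,\qquad\cH=\int\frac{k_1}{\sinh^2r}\frac{(F-F')^2}{F+F'}\,d\mu.
\]
Let $\cG_r$ and $\cG_J$ be the parts of $\cG$ coming from $\partial_r$ and $J$.
The reversal changes the sign of $U$, commutes with $\partial_r$, and rotates the
triples $K$ and $J$. So in $\cG$, $\cG_r$, and $\cG_J$ we may replace $F$ by $F'$ or by
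$(F+F')/2$. Lemmas \ref{Lem curvature} and \ref{Lem Laplace} give
\begin{equation}\label{GH}
2\cH\leq\cG_J,\qquad\int F|D\Phi|^2d\mu=\int F'|D\Phi'|^2d\mu\leq CM_0I,
\end{equation}
and we also have $\int(F+F')\,d\mu\leq CM_0^2$.

For $A_1$ we integrate by parts in $\Gamma$ and $r$, using \eqref{measure}. Near $r=0$
we have $\rho k_1=O(r^{3-b})$, while $\rho\,\partial_rk_1$ and $\rho k_1/r$ are
$O(r^{2-b})$. As $b<3$, the integrals converge and there is no boundary term. Since
$DF=FD\Phi$ and $2D\Phi\cdot DU-|D\Phi'|^2+|D\Phi|^2=-|DU|^2$, we obtain
\[
A_1=-\cG+2\int(\partial_rk_1)F\,\partial_rU\,d\mu
=-\cG+\int(\partial_rk_1)(F-F')\,\partial_rU\,d\mu,
\]
where the reversal was used in the last step. By \eqref{split} and the Cauchy-Schwarz
inequality, the last integral is at most $\kappa_1(2\cG_r\cH)^{1/2}+CM_0\cG^{1/2}$.
Now $(2\cG_r\cH)^{1/2}\leq(\cG_r\cG_J)^{1/2}\leq\cG/2$ by \eqref{GH}, hence
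\begin{equation}\label{A1}
A_1\leq-\delta\cG+CM_0\cG^{1/2}.
\end{equation}

For $A_2$ we integrate by parts in $\Gamma$. Since $|T_\theta\Phi|\leq\sinh r\,|D\Phi|$,
\begin{align}\label{A2}
A_2&=\int k_1F\Big(2\,T_\theta\Phi\,T_\theta\Phi'-(T_\theta\Phi')^2-(T_0\Phi)^2\Big)\,d\mu\\
&\leq\int k_1F(T_\theta\Phi)^2\,d\mu\leq CM_0I.\nonumber
\end{align}

Finally, the reversal gives $A_3=4\int k_1(F-F')V\,d\mu$. For $r\leq r_0$ we have
$V^2\leq2|\nabla\Phi|^2\leq\cosh^2r\,|D\Phi|^2\leq2|D\Phi|^2$, and so
\[
(F+F')V^2\leq2F|D\Phi|^2+4F'|D\Phi'|^2+4F'|DU|^2.
\]
By the Cauchy-Schwarz inequality, \eqref{split}, and \eqref{GH},
\begin{equation}\label{A3}
A_3\leq4\cH^{1/2}\big(4\sinh^2r_0\,\cG+CM_0I\big)^{1/2}
\leq\frac\delta2\cG+C(M_0I\cG)^{1/2}.
\end{equation}
We add \eqref{A1}--\eqref{A3} and absorb the terms containing $\cG^{1/2}$ into
$-\delta\cG/2$ by Young's inequality.
\end{proof}

\begin{lemma}\label{Lem regular}
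We have $\int k_2F(\Psi'-\Psi)\,d\mu\leq CM_4(M_0+I)$.
\end{lemma}
\begin{proof}
By \eqref{measure} and the last bound in \eqref{split}, it suffices to prove for each
fixed $r$ and $\theta$ that
\begin{equation}\label{fixed}
\int_GF(\Psi'-\Psi)\leq C\int_GF\Big((p^0)^4\big(1+|\nabla h(q)|^2\big)
+(q^0)^4\big(1+|\nabla h(p)|^2\big)\Big).
\end{equation}
For $x,y\in\bbh$ let $X=(X_1,X_2,X_3)$ be given by Lemma \ref{Lem frame}, and write
$h_x(\Gamma)=h(\Gamma x)$. Then
\[
\psi(\Gamma x)=-2\sum_iX_i^2h_x-|Xh_x|^2+\epsilon_x,\qquad|\epsilon_x|\leq6|Xh_x|.
\]
For the positive functions $W$ used below, integration by parts gives
\begin{equation}\label{parts}
\int_GW\psi(\Gamma x)=\int_GW\Big(2X\log W\cdot Xh_x-|Xh_x|^2+\epsilon_x\Big).
\end{equation}

For the loss term take $x=y_0^+$, $y=y_0^-$, and $W=F$. Then $X\log W=Xh_x+Xh_y$ and
$|X_ih_y|\leq|\nabla h(q)|$. Maximizing over the value of $Xh_x$, we obtain
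\[
-\int_GF\psi(p)\leq\int_GF\big(|Xh_y|+3\big)^2\leq C\int_GF\big(1+|\nabla h(q)|^2\big).
\]
The term $\psi(q)$ is symmetric to this one.

For the gain term let $x=y_\theta^+$ or $x=y_\theta^-$, and write $F=\chi F+(1-\chi)F$ with
$\chi=(p^0)^2/((p^0)^2+(q^0)^2)$. For $W=\chi F$ we take $y=y_0^+$. Since
$|\langle x,y_0^-\rangle|\leq s/2$, we have $|X_iy_0^+|\leq1$ and $|X_iy_0^-|\leq s$.
Using $|\nabla\log p^0|\leq1$, we find
\[
|X_i\log W|\leq|\nabla h(p)|+s|\nabla h(q)|+2(1+s).
\]
Maximizing over $Xh_x$ in \eqref{parts} now yields
\[
\int_GW\psi(\Gamma x)\leq\int_GW\big(|X\log W|+3\big)^2
\leq C\int_G\chi F\Big(|\nabla h(p)|^2+s^2\big(1+|\nabla h(q)|^2\big)\Big).
\]
Here $\chi s^2\leq16\chi(p^0q^0)^2\leq16(p^0)^4$, so this is bounded by the right hand
side of \eqref{fixed}. For $W=(1-\chi)F$ we take $y=y_0^-$, which exchanges the roles of
$p$ and $q$. This proves \eqref{fixed}.
\end{proof}

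We return to the time dependent problem.

\begin{proposition}\label{Prop Fisher}
Assume $b<3$ and \eqref{K2}. Let $0\leq f_0\in Y$ satisfy $(1+|v|)^4f_0\in L^1$ and
$I_1(f_0)<\infty$. Then $T_*=\infty$, and there is a nondecreasing function
$\mathcal C:[0,\infty)\to[0,\infty)$, depending only on $f_0$ and the kernel, such that
\begin{gather}
\int(1+|v|^2)f(t)\,dv+I_{R(t)}(f(t))\leq\mathcal C\Big(\int_0^tR^{-3}d\tau\Big),\label{main1}\\
\|f(t)\|\leq\|f_0\|\exp\Big(C\,\mathcal C\Big(\int_0^tR^{-3}d\tau\Big)\int_0^ta\,d\tau\Big).\label{main2}
\end{gather}
Moreover, for $t_1\leq t_2$ we have
\begin{equation}\label{entropy}
\mathcal E(f(t_2))+\int_{t_1}^{t_2}\mathcal D\,dt\leq\mathcal E(f(t_1)),
\end{equation}
where
\[
\mathcal D=R^{-3}\iiint\frac k{v^0u^0}\Big(\sqrt{f(v')f(u')}-\sqrt{f(v)f(u)}\Big)^2d\omega\,du\,dv.
\]
\end{proposition}
\begin{proof}
Suppose first that $f_0$ is admissible. By Lemma \ref{Lem local}, $f(t)$ is admissible,
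uniformly on compact subintervals of $[0,T_*)$, and we may differentiate the following
quantities under the integral sign. Let $M_2=\int|v|^2f\,dv$, $M_4=\int(v^0)^4f\,dv$, and
$I=I_{R(t)}(f(t))$. Since $\partial_tv^0\leq0$, \eqref{weak} and Lemma \ref{Lem elementary} give
\begin{equation}\label{moments}
\dot M_2\leq CR^{-3}M_0M_2,\qquad\dot M_4\leq CR^{-3}M_0M_4.
\end{equation}
At a fixed time, the function $\phi=f(t,R\,\cdot)$ has moments $R^{-3}M_0$ and $R^{-3}M_4$,
and $I_1(\phi)=R^{-1}I$. We apply \eqref{variation} and Lemmas \ref{Lem singular} and
\ref{Lem regular} to $\phi$. Since $\dot R\,\partial_RI_R\leq0$, we obtain
\begin{equation}\label{Fisher}
\dot I\leq CR^{-3}M_4\,(I+R^{-2}M_0).
\end{equation}
Gr\"onwall's inequality, applied to \eqref{moments} and then to \eqref{Fisher}, gives
\eqref{main1}. The function $\mathcal C$ depends on the data only through upper bounds for
$M_4(0)$ and $I(0)$. By Lemma \ref{Lem gain} and \eqref{nu Fisher},
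\[
\|f(t)\|\leq\|f_0\|+C\int_0^ta\,(M_0+I)\|f\|\,d\tau.
\]
This proves \eqref{main2}, and hence $T_*=\infty$. Inequality \eqref{entropy} follows from
\eqref{weak} with $\psi=\log f$, the reversal, and
$(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$.

For general data, cut off $\sqrt{f_0}$ at radius $j$ and mollify. This gives
$0\leq\phi_j\in C_c^\infty$ which converge to $\sqrt{f_0}$ uniformly and in
$L^2((1+|v|)^4dv)$. The numbers $I_1(\phi_j^2)$ can be kept bounded, because the cutoff
functions have uniformly bounded hyperbolic gradient. The data
$f_0^j=\phi_j^2+j^{-1}(1+|v|^2)^{-50}$ are admissible, converge to $f_0$ in $Y$, and have
bounded $M_4$ and $I_1$. The solutions $f^j$ therefore satisfy \eqref{main1} and
\eqref{main2} with a common $\mathcal C$. By Lemma \ref{Lem gain} and Gr\"onwall's inequality
they form a Cauchy sequence in $C([0,T];Y)$ for every finite $T$. The limit solves
\eqref{boltzmann}, so it is $f$. The inequalities pass to the limit by lower
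semicontinuity, Fatou's lemma, and Lemma \ref{Lem compact}.
\end{proof}

\subsection{Global existence}
We can now state the first main result.

\begin{theorem}\label{Thm1}
Let the scale factor satisfy \eqref{scale} and the scattering kernel satisfy \eqref{K1}.
Let $m\geq1$, $w=(1+|v|)^\ell$ with $\ell\geq0$, and $0\leq f_0\in Y_w^m$. Suppose that one
of the following holds.
\begin{itemize}
\item[(L)] $b<3$, the kernel satisfies \eqref{K2}, $\ell\geq4$, and $I_1(f_0)<\infty$.
The last condition is automatic if $m\geq2$.
\item[(S)] Condition \eqref{integrability} holds, and $\|f_0\|\int_0^\infty a\,dt\leq\varepsilon$,
where $\varepsilon>0$ depends only on $A$ and $b$.
\end{itemize}
Then \eqref{boltzmann} has a unique solution $f\in C^1([0,\infty);Y_w^m)$, and it is
nonnegative. If \eqref{integrability} holds, then $\|f(t)\|_{w,m,R(t)}$ is bounded, and there
are $f_\infty\in C^m(\bbr^3)$ and constants $c,C>0$ such that
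\begin{equation}\label{freeze}
\sum_{|\alpha|\leq m}\big\|w\,\partial^\alpha(f(t)-f_\infty)\big\|
\leq C\int_t^\infty R^{-3}+R^{b-4}\,d\tau,\qquad f_\infty\geq cf_0.
\end{equation}
If in addition $|\partial^\alpha f_0|\leq Ce^{-\lambda_0|v|}$ for $|\alpha|\leq m$ and some
$\lambda_0>0$, then for some $\lambda>0$,
\[
|\partial^\alpha f(t,v)|\leq Ce^{-\lambda|v|},\qquad t\geq0,\quad|\alpha|\leq m,
\]
and \eqref{freeze} holds with $w=e^{\lambda|v|}$.
\end{theorem}
\begin{proof}
In case (L), Proposition \ref{Prop Fisher} gives $T_*=\infty$, and \eqref{main2} shows that
$\|f(t)\|$ is bounded when \eqref{integrability} holds. In case (S) we argue as in
\cite{IS,L13}. Lemma \ref{Lem gain} gives $\|f(t)\|\leq\|f_0\|+C\int_0^ta\|f\|^2d\tau$,
so that $\|f(t)\|\leq2\|f_0\|$ for all $t$ if $\varepsilon=1/(8C)$. In both cases the
regularity and the weighted bounds follow from Lemma \ref{Lem local}. Under
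\eqref{integrability} these bounds and \eqref{bilinear} imply
$\|\partial_tf\|_{w,m,\infty}\leq Ca$. Integration in time gives the convergence in
\eqref{freeze}. The lower bound follows from \eqref{lower} and Lemma \ref{Lem nu}.
\end{proof}

\subsection{Asymptotic behaviour}
By \eqref{main1}, the Fisher information stays bounded as soon as $R^{-3}$ is integrable,
whether or not $R^{b-4}$ is. This lets us go beyond \eqref{integrability}.

\begin{theorem}\label{Thm2}
Suppose that case {\rm(L)} of Theorem \ref{Thm1} holds, that $f_0\neq0$, and that
$\sigma(g,\theta)\geq cg^{-b}$ for some $c>0$ and all small $g$. If
\[
\int_0^\infty R^{-3}\,dt<\infty\qquad\text{and}\qquad\int_0^\infty R^{b-4}\,dt=\infty,
\]
then there is $\Theta>0$ such that, as $t\to\infty$,
\[
f(t)\to\frac{M_0}{(2\pi\Theta)^{3/2}}\exp\Big(-\frac{|v-\bar v|^2}{2\Theta}\Big)
\quad\text{in }L^1(\bbr^3),\qquad\bar v=\frac1{M_0}\int vf_0\,dv.
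\]
\end{theorem}
\begin{proof}
The hypotheses imply $b>1$ and $R\to\infty$. By \eqref{main1}, $f(t)$ remains in one of
the compact sets of Lemma \ref{Lem compact}. Hence $\mathcal E(f(t))$ is bounded, and by
\eqref{entropy} it decreases to a limit $\mathcal E_\infty$, with
$\int_0^\infty\mathcal D\,dt<\infty$. Let $\phi$ be the $L^1$ limit of $f(t_j)$ along some
sequence $t_j\to\infty$. It has mass $M_0$, entropy $\mathcal E_\infty$, and, since
\eqref{weak} conserves momentum, mean $\bar v$. We claim that $\phi$ is a Maxwellian.

Introduce the time $\tau(t)=\int_0^tR^{b-4}$, which tends to infinity. Lemma \ref{Lem gain},
\eqref{nu Fisher}, and \eqref{main1} give $\|\partial_\tau f\|_{L^1}\leq C$. Put
$\epsilon_j^2=j^{-1}+\int_{t_j}^\infty\mathcal D\,dt$. As
$\mathcal D\,dt=R^{4-b}\mathcal D\,d\tau$, there are times $\tilde t_j\geq t_j$ with
\[
\tau(\tilde t_j)-\tau(t_j)\leq\epsilon_j,\qquad(R^{4-b}\mathcal D)(\tilde t_j)\leq\epsilon_j.
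\]
Thus $f_j=f(\tilde t_j)$ also converges to $\phi$ in $L^1$, and
$\Xi_j=\sqrt{f_j(v)f_j(u)}$ converges to $\Xi=\sqrt{\phi(v)\phi(u)}$ in $L^2(\bbr^6)$.

Fix $L>0$ and define $S_R:L^2(\bbr^6)\to L^2(\bbr^6\times\bbs^2)$ by
\[
S_R\Xi=\mathbf 1_{\{|v|,|u|\leq L\}}\frac{\Xi(v',u')-\Xi(v,u)}{\sqrt{v^0u^0}}.
\]
For $R=\infty$ we use $v^0=u^0=1$ and the Newtonian momenta
$v',u'=\frac12(v+u\pm|v-u|\omega)$. By the reversal, the operators $S_R$ are uniformly
bounded. By \eqref{post} and \eqref{el1}, the post-collisional momenta converge to the
Newtonian ones as $R\to\infty$. Hence $S_R\to S_\infty$ on $C_c(\bbr^6)$, and therefore
strongly on $L^2$. For $|v|,|u|\leq L$ we have $g\leq2L/R$, so that $k\geq c_LR^{b-1}$ when
$R$ is large. It follows that
\[
c_L\|S_{R(\tilde t_j)}\Xi_j\|_{L^2}^2\leq(R^{4-b}\mathcal D)(\tilde t_j)\to0,
\]
and so $S_\infty\Xi=0$. Since $L$ is arbitrary, $\phi(v')\phi(u')=\phi(v)\phi(u)$ for almost
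every Newtonian collision. It is classical that a nonzero, nonnegative, integrable function
with finite second moment which satisfies this identity is a Maxwellian \cite{CIP,V}.
This proves the claim.

The entropy of a Maxwellian of mass $M_0$ and temperature $\Theta$ is
$M_0\log(M_0(2\pi e\Theta)^{-3/2})$. So $\Theta$ is determined by $\mathcal E_\infty$, and
all limit points coincide. By compactness, $f(t)$ converges.
\end{proof}

\subsection{Discussions}
Consider $\sigma=g^{-b}$ with $0\leq b<3$ and $R=(1+t)^\gamma$ with $\gamma>1/3$, and take
any positive multiple of the J\"uttner distribution $e^{-\sqrt{1+|v|^2}}$ as initial datum.
If $\gamma(4-b)>1$, the limit $f_\infty\geq cf_0$ has an exponential tail and is not a
Maxwellian. If $\gamma(4-b)\leq1$, the limit is a Maxwellian. So both behaviours occur for
the same data, and the threshold is sharp. It lies at $b=2$ for $\gamma=1/2$ and at
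$b=5/2$ for $\gamma=2/3$.

Since no growth of $R$ is needed for existence, the results pass to the coupled problem.
For radial $f$ and cosmological constant $\Lambda\geq0$, the Einstein equations for an
expanding flat RW spacetime reduce to
\begin{equation}\label{Friedmann}
\dot R=\mathcal V(R,f):=R\Big(\frac{8\pi}{3R^3}\int v^0f\,dv+\frac\Lambda3\Big)^{1/2},\qquad R(0)=1.
\end{equation}

\begin{corollary}\label{Cor}
Let the kernel and the radial datum $f_0\neq0$ be as in case {\rm(L)} of Theorem \ref{Thm1}.
Then the system \eqref{boltzmann}, \eqref{Friedmann} has a unique global solution with
$f\in C^1([0,\infty);Y^m_w)$. If $\Lambda>0$ or $b<5/2$, then \eqref{freeze} holds.
If $\Lambda=0$, $b\geq5/2$, and $\sigma\geq cg^{-b}$ for small $g$, then $f$ converges in
$L^1$ to a Maxwellian.
\end{corollary}
\begin{proof}
Where $\int v^0f\,dv>0$, the function $\mathcal V$ is positive, continuous, and locally
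Lipschitz in $f$. With $R$ as the independent variable, the equation
$df/dR=Q_R(f,f)/\mathcal V$ has a unique maximal solution in $Y_w^m$ on an interval
$[1,R_*)$, and $t=\int_1^RdR/\mathcal V$. The solution is radial by uniqueness and
nonnegative by Lemma \ref{Lem local}. The quantity $\int v^0f\,dv$ is nonincreasing and at
least $M_0$. If $R_*<\infty$, then $R_*$ is reached at a finite time $t_*$, at which
$\dot R$ has a positive limit. Extend $R$ linearly beyond $t_*$. Theorem \ref{Thm1} then
shows that $f$ has a limit in $Y_w^m$ at $t_*$, which contradicts maximality. So
$R_*=\infty$. The bounds on $\int v^0f\,dv$ show that the solution exists for all $t$, that $R$ grows
exponentially if $\Lambda>0$, and that $R$ is comparable to $(1+t)^{2/3}$ if $\Lambda=0$.
Now apply Theorems \ref{Thm1} and \ref{Thm2}.
\end{proof}

We next show that the Gaussian bound of \cite{L13} depends on the angular restriction
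imposed there.

\begin{proposition}\label{Prop Gauss}
Let $\sigma=g^{-b}$ with $0\leq b<3$, and let $f_0=\epsilon e^{-|v|^2}$ with any $\epsilon>0$.
Then $e^{\lambda|v|^2}f(T,v)$ is unbounded for every $T>0$ and $\lambda>0$.
\end{proposition}
\begin{proof}
The solution is radial. Let $\Omega_j=\{(3/2)^jL\leq|v|\leq2^{j+1}L\}$, and consider
$v,u\in\Omega_j$ making an angle between $\pi/6$ and $\pi/3$. Then
$|v+u|\geq\sqrt3(3/2)^jL$ and $g^2\geq2R^{-2}|v||u|(1-\cos\frac\pi6)$. Choose $L$ so large
that $g\geq5$ for $t\leq T$; then $g/\sqrt s\geq0.9$. If $n\cdot\omega\geq0.9|n|$, then
\eqref{post} and $n^0\geq|n|$ give $|v'|\geq\frac12(1+0.81)|v+u|$. Together with
\eqref{el2} this shows that $v'\in\Omega_{j+1}$. For these collisions
$k/(v^0u^0)\geq\frac12(v^0u^0)^{-3/2}\geq c\,8^{-j}$. By the reversal and the radial symmetry,
\[
\int_{\Omega_{j+1}}Q_R^+(f,f)\,dv\geq c\,8^{-j}\Big(\int_{\Omega_j}f\,dv\Big)^2,\qquad t\leq T.
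\]
Let $m_j$ be the infimum of $\int_{\Omega_j}f\,dv$ over $T(1-2^{-j})\leq t\leq T$. The
collision frequency is bounded on $[0,T]$, so Duhamel's formula gives $m_0>0$ and
$m_{j+1}\geq c\,16^{-j}m_j^2$. Hence $\log m_j\geq-C2^j$. A Gaussian bound at time $T$ would
give $\log m_j\leq C-c(9/4)^j$, a contradiction.
\end{proof}

Some questions remain open. For $3\leq b<4$, and for kernels which violate \eqref{K2}, we
have treated only small data. When $R^{-3}$ is not integrable we obtain global existence
but no asymptotic behaviour. It would also be interesting to extend the Fisher information
estimate to anisotropic spacetimes, where the expansion no longer acts on the mass shell
by a simple dilation.

\end{document}
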